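\documentclass{amsart}
\usepackage{amssymb,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\hf}{\tfrac12}
\DeclareMathOperator{\conv}{conv}
\title[Polytopes with ordinary singularities]{Integer decomposition property of three-dimensional polytopes with ordinary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Main result}

A lattice polytope $P$ has the \emph{integer decomposition property} (IDP) if, for all $k\ge1$, each lattice point of $kP$ is a sum of $k$ lattice points of $P$. It is \emph{smooth} if the primitive edge vectors at each vertex form a lattice basis. Oda's conjecture \cite{Oda} says that smooth polytopes have the IDP, and it is now a theorem in dimension $3$ \cite{Mic,CL}. We show that in this dimension it is enough for the vertex figures to be smooth.

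Let $P\subset\R^3$ be a three-dimensional lattice polytope. Call a vertex $v$ \emph{ordinary} if there is an integral affine function $y_v$ such that
\begin{itemize}
\item $y_v(v)=0$, and $y_v=1$ at the next lattice point on each edge through $v$;
\item the lattice polygon $G_v:=P\cap\{y_v=1\}$ is smooth.
\end{itemize}
Geometrically, the toric variety of $P$ is, near $v$, the affine cone over a smooth polarized toric surface.

\begin{thm}\label{main}
Every three-dimensional lattice polytope whose vertices are all ordinary has the integer decomposition property.
\end{thm}

Smooth polytopes are the case where each $G_v$ is the unit triangle $\Delta$. Allowing also $2\Delta$ and the unit square gives all terminal toric threefolds of index at most $2$ (see \cite[Section 11.4]{CLS}). In general $G_v$ can be any smooth polygon, so $P$ need not be simple, and the singularities need not be canonical or $\mathbb Q$-Gorenstein. The height-one condition cannot be dropped. At each vertex of $\conv(0,(1,1,0),(1,0,1),(0,1,1))$ the neighbors span a unit triangle at height two, and this tetrahedron does not have the IDP. We do not settle Oda's conjecture in higher dimensions.

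The split into points near the boundary and deep points follows Curtis and Liu \cite{CL}. Our Lemma~\ref{layer} extends their treatment of a boundary layer, which covers the cones over $\Delta$, $2\Delta$ and the square and rests on \cite{HNPS}. For deep points they use flatness and a width lemma from \cite{Mic}. We use Minkowski averages of parallelepipeds instead. Parallelepipeds were used for centrally symmetric smooth polytopes in \cite{Beck}. Multiplier ideals at the identity of a torus, which prove Lemma~\ref{cover}, are also used to find lattice points in \cite{IP}.

\begin{proof}[Proof of Theorem~\ref{main}]
By \cite{EW}, only $k=2$ has to be checked. Fix $x\in P\cap\frac12\Z^3$. For a facet $F$, let $h_F$ be the primitive integral affine function which vanishes on $F$ and is nonnegative on $P$. We call the functions $h_F$ and $y_v$ the \emph{heights} of $P$.

\begin{lem}\label{layer}
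If some height is at most $1$ at $x$, then $2x$ is a sum of two lattice points of $P$.
\end{lem}

This is proved in Section~\ref{sec:layer}. Assume from now on that every height is at least $3/2$ at $x$. A \emph{box} is a three-dimensional parallelepiped with vertices in $\Z^3$. The next two lemmas are proved in Sections~\ref{sec:boxes} and~\ref{sec:cover}.

\begin{lem}\label{boxes}
For every linear functional $\nu$ there is a box $B$ whose center $c$ satisfies $\nu(c)\le\nu(x)$, with the following property. For each facet $F$, either $h_F\ge0$ on $B$, or else $h_F\ge-1$ on $B$ and $h_F(c)=1/2$.
\end{lem}

\begin{lem}\label{cover}
Let $B_1,\dots,B_n$ be boxes and let $\lambda_1,\dots,\lambda_n$ be positive rational numbers with sum $1$. Then $\lambda_1B_1+\dots+\lambda_nB_n$ contains a lattice point.
\end{lem}

Only finitely many boxes have the property in Lemma~\ref{boxes}, and no hyperplane strictly separates $x$ from their centers. Hence $x=\sum\lambda_ac_a$ is a convex combination, with positive rational coefficients, of the centers of such boxes $B_a$. The set $Z=\sum\lambda_aB_a$ is symmetric about $x$. By Lemma~\ref{cover} it contains a lattice point $x_1$, and so also $2x-x_1$.

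If $h_F\le-1$ somewhere on $Z$, then $h_F$ takes the value $-1$ on every $B_a$. This gives $h_F(x)=1/2$, a contradiction. So all lattice points of $Z$ lie in $P$.
\end{proof}

\section{Proof of Lemma~\ref{layer}}\label{sec:layer}

The following planar statement is extracted from \cite{HNPS} in \cite{CL}. We include a proof. A segment is regarded as a polygon with two edges, one for each side.

\begin{lem}\label{planar}
Let $X$ be a two-dimensional lattice polygon and $W$ a lattice polygon or segment meeting $X$. For each edge $e$ of $W$, let $\phi_e$ be the primitive integral affine function with $\phi_e=0$ on $e$ and $\phi_e\le0$ on $W$. Suppose that for each $e$ there is a lattice segment in $X$ on which $\phi_e$ is constant and at most $\min_X\phi_e+1$. Then $X\cap W$ contains a lattice point.
\end{lem}

\begin{proof}
Suppose not. Some edge $e$ of $W$ meets $X$. Its endpoints lie outside $X$, so it contains the whole chord $X\cap\{\phi_e=0\}$. This chord has no lattice point. Hence it joins interior points of two edges $L,L'$ of $X$, and $\min_X\phi_e<0$. The given lattice segment therefore lies in $\{\phi_e<0\}$, and it is longer than the chord. So the lines spanned by $L$ and $L'$ meet at a point $o$ with $\phi_e(o)>0$.

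It suffices to find a second edge $f$ of $W$ which crosses both $L$ and $L'$. For then $\phi_f(o)>0$ as well, whereas $\phi_e$ and $\phi_f$ are positive on disjoint rays of the line spanned by $L$. If $W$ is a segment, take its other side.

Otherwise fix a unimodular triangulation of $X$. Each of its edges crossed by $e$ is crossed by exactly one other edge of $W$. If this other edge is always the same, we are done. If not, there is a triangle $abc$ and edges $f\ne g$ of $W$ such that $e,f$ cross $ab$ and $e,g$ cross $ac$. Then $f$ and $g$ both cross $bc$. Thus $\phi_e,\phi_f,\phi_g$ are positive at $a,b,c$ respectively, and negative at the other two vertices.

It follows that at most one of the barycentric coordinates $(\alpha,\beta,\gamma)\in\Z^3$ of a lattice point of $W$ is nonpositive. Since $W$ meets $bc$, it has a vertex with $\alpha\le0$. There $\beta,\gamma\ge1$ and $-\alpha\ge\gamma$, so
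\[
0\ge\alpha\phi_f(a)+\beta\phi_f(b)+\gamma\phi_f(c)>\gamma\bigl(|\phi_f(a)|-|\phi_f(c)|\bigr).
\]
Hence $|\phi_f(a)|<|\phi_f(c)|$. Since $W$ also meets $ab$, the opposite inequality holds too, a contradiction.
\end{proof}

We now prove Lemma~\ref{layer}. If $y_v(x)\le1$, then $x$ lies in the pyramid $\conv(v,G_v)$, which has a unimodular triangulation. So suppose that $y_v(x)>1$ for all $v$ and $h_F(x)\le1$ for some facet $F$. Put
\[
F':=\conv\bigl(P\cap\Z^3\cap\{h_F=1\}\bigr).
\]
Let $v$ be a vertex of $F$, and $H$ a facet meeting $F$ in an edge through $v$. Since $G_v$ is smooth, $(y_v,h_H,h_F)$ is a lattice coordinate system, and the point $(1,0,1)$ lies in $G_v$. Hence for $\alpha,\beta\ge0$ the minimum of $\alpha y_v+\beta h_H$ is $0$ on $F$ and $\alpha$ on $F'$. If $\alpha,\beta>0$, it is attained at a single point of $F'$. As $v$ and $H$ vary, the linear parts of these functions give all linear functionals on the plane parallel to $F$.

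Consequently $x\in F'$ if $h_F(x)=1$, and $2x\in F+F'$ if $h_F(x)=1/2$. Polygons have the IDP, so only the case $h_F(x)=1/2$ remains, and we may assume that $F'$ is not a point. Each inner edge normal of $F'$ is some $h_H$ or some $y_v$. The lattice segments $F\cap H$ and $F\cap G_v$ show that Lemma~\ref{planar} applies to $X=F$ and $W=2x-F'$. This gives the decomposition. \qed

\section{Proof of Lemma~\ref{boxes}}\label{sec:boxes}

All heights are at least $3/2$ at $x$. We mostly use this as follows: if $i,j$ are heights, then
\begin{equation}\tag{$*$}\label{star}
\begin{gathered}
\text{a sum of two heights can equal $\alpha+\beta i+\gamma j$ with $\beta,\gamma\le0$}\\
\text{only if $\alpha+\beta+\gamma\ge3$.}
\end{gathered}
\end{equation}

A lattice polygon without interior lattice points is $2\Delta$ or has width one \cite{Rab}. So each vertex $v$ is of one of four kinds:
\begin{itemize}
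\item \emph{smooth}, if $G_v=\Delta$;
\item \emph{Veronese}, if $G_v=2\Delta$;
\item \emph{trapezoidal}, if $G_v$ is a trapezoid of height one;
\item \emph{large}, if $G_v$ has an interior lattice point.
\end{itemize}
The last three kinds are called \emph{singular}. At a trapezoidal vertex, the two facets over the legs of the trapezoid are called \emph{legs}. For the unit square either opposite pair may be chosen. The corner of a facet at $v$ is unimodular exactly when the corresponding side of $G_v$ has length $1$. This holds for legs and fails at Veronese vertices.

Let a lattice polygon lie in the positive quadrant and contain $0,e_1,e_2$. If it has a point with both coordinates at least $1$, then it contains $(1,1)$. If that point is interior, so is $(1,1)$. Thus the polygon either contains the unit square or is $\conv(0,me_1,e_2)$, up to swapping coordinates. We call a facet \emph{thin} if it is lattice equivalent to such a triangle.

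A box \emph{serves} a set of heights if each of them is no larger at its center than at $x$. This holds whenever the values at the center are at most $3/2$. For each vertex $v$ we will cover the inner normal cone by cones spanned by heights, and find a box serving each cone. All our boxes lie in $P$, except for the cube in Lemma~\ref{flat}.

\subsection{Coordinates along an edge}

Let $E$ be an edge from $v$ to $v'$, of lattice length $\ell$. Let $i,j$ be the heights of the two facets containing $E$, and put
\[
y=y_v,\qquad y'=y_{v'},\qquad r=y-i-j,\qquad r'=y'-i-j.
\]
Then $(i,j,r)$ is a lattice coordinate system with origin $v$, which we use unless stated otherwise. The polygon $G_v$ contains $(0,0,1)$, $(1,0,0)$ and $(0,1,0)$, and also $(1,1,-1)$ if $v$ is singular. A third facet height at $v$ is $r$ if $v$ is smooth, $s:=2r+i+j$ if $v$ is Veronese, and $r+j$ if $v$ is trapezoidal with leg $\{j=0\}$. As $E$ varies, the cones spanned by $y,i,j$ cover the normal cone of $v$.

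There are integers $k_1,k_2$ with
\[
r+r'=\ell+k_1i+k_2j.
\]
Put $\ell_1=\ell+k_1$, $\ell_2=\ell+k_2$ and $\kappa=\kappa(E)=\ell+k_1+k_2$. The lattice points of $P$ with $(i,j)=(1,0)$ are those with $0\le r\le\ell_1$. In particular $\ell_1\ge0$. If $\{j=0\}$ is thin then $\ell_1=0$, and the converse holds if its corner at $v$ or $v'$ is unimodular. The same applies to $\ell_2$.

Let $\epsilon=1$ if $v$ is singular, $\epsilon=-1$ if $v$ is smooth and $\{r=0\}$ is thin, and $\epsilon=0$ otherwise. Define $\epsilon'$ in the same way at $v'$, and put $\tau=\kappa+\epsilon'$. If $v$ is singular and $\tau=0$, we say that $E$ is \emph{short at $v$}.

\begin{lem}\label{edge}
\begin{enumerate}[label=(\alph*)]
\item If $r$ or $r+1$ is a facet height, then $\ell_1,\ell_2$ are not both zero. In particular a smooth vertex lies on at most one thin facet.
\item If $v$ is smooth and $\{j=0\}$ is thin, then $r+r'=\ell(1-i)+\kappa j$ with $\kappa\ge0$. If $v'$ is also smooth, then $\kappa\ge1$ and $\epsilon'=0$.
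\item $P$ contains $(1,1,-\epsilon)$ and $(1,1,\tau)$.
\item If $v$ is singular then $\tau\ge0$. If $E$ is short at $v$ then $k_1,k_2\le0$, and $k_1,k_2\le-1$ when $v'$ is singular.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Otherwise $r+y'=\ell+(1-\ell)(i+j)$, contrary to \eqref{star}.

(b) Here $k_1=-\ell$ and $k_2=\kappa$. Apply \eqref{star} to $r+y'$, and to $r+r'$ if $v'$ is smooth. The claim on $\epsilon'$ follows from (a).

(c) The second point is the first one as seen from $v'$, and the first is clear unless $\epsilon=-1$. So we must show that $(1,1,1)\in P$ at a smooth vertex of a thin facet. This point does not depend on the edge, so we may work in the setting of (b). There $\epsilon=0$, $\epsilon'\ge0$ and $\tau\ge1$. Hence $P$ contains $(1,1,0)$ and $(1,1,\tau)$, and so $(1,1,1)$.

(d) We have $k_1=\kappa-\ell_2$ and $k_2=\kappa-\ell_1$. If $\epsilon'=-1$ then $\ell_1,\ell_2\ge1$ by (a). Hence $k_1,k_2\le\tau$ if $v'$ is smooth, and $k_1,k_2\le\tau-1$ if $v'$ is singular. If $\tau<0$, then \eqref{star} fails for $y+r'$ in the first case and for $y+y'$ in the second.
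\end{proof}

\begin{lem}\label{second}
Suppose $\epsilon=-1$ and $(1,2,1)\notin P$. Let $E_2$ be the edge along the $j$-axis. Then either $r>i+j$ at $x$, or else $\kappa(E_2)=0$ and $r>j$ at $x$.
\end{lem}

\begin{proof}
Let $E_2$ have length $m$ and other endpoint $u$. By Lemma~\ref{edge}(b),(c), either $u$ is smooth and $\kappa(E_2)=1$, or $u$ is singular and $\kappa(E_2)=0$. In the first case $m(1-i)+r-j$ is a facet height. In the second case $y_u=m(1-i)+i+r-j$. Evaluate at $x$, where $m(1-i)\le1-i$.
\end{proof}

\subsection{Large vertices}\label{large}

Let $v$ be singular, and write $nG_v$ for the section $\{y=n\}$ of its tangent cone. Each edge at $v$ gives a point of this plane with $i=j=1$. Every interior lattice point of $nG_v$ lies in the convex hull of these points. Indeed, up to a constant, any linear functional on the plane is a nonnegative combination of some pair $i,j$, and $i,j\ge1$ at interior lattice points. So Lemma~\ref{edge}(c),(d) gives:
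\begin{equation}\label{interior}
\begin{gathered}
\text{$P$ contains the interior lattice points of $2G_v$,}\\
\text{and those of $3G_v$ if no edge is short at $v$.}
\end{gathered}
\end{equation}

Now let $v$ be large. The point $(i,j)=(1,1)$ is interior to $G_v$. The chords $\{i=1\}$ and $\{j=1\}$ of $G_v$ end at lattice points, so $G_v$ also contains $(1,2)$ and $(2,1)$. By \eqref{interior}, $P$ contains the box $B(v,E)$ spanned by the square $[0,1]^2$ at $y=1$ and the square $[1,2]^2$ at $y=2$. Its center has
\begin{equation}\label{center}
i=j=1,\qquad y=\tfrac32,\qquad r'=\kappa+\hf.
\end{equation}
It serves $y,i,j$. This settles large vertices.

\subsection{Flat facets}

Call a facet $T$ with height $t$ \emph{flat} if there are facet heights $h_1,h_2,h_3$ forming a lattice coordinate system, and $m\in\{1,2\}$, such that:
\begin{itemize}
\item $t=h_1+h_2+mh_3-m$, and $T$ has vertices $(m,0,0)$, $(0,m,0)$, $(0,0,1)$;
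\item the vertex $(m,0,0)$ is trapezoidal with leg $T$;
\item if $m=2$, the vertex $(0,0,1)$ is Veronese.
\end{itemize}
The trapezoid at $(m,0,0)$ is not the unit square. Otherwise its other leg would have height $t^*=h_2+h_3-t$, and $h_1+t^*=m+(1-m)h_3$ would violate \eqref{star}.

\begin{lem}\label{short}
Let $v$ be trapezoidal with leg $T=\{j=0\}$, and let $E$ be short at $v$. Then $k_2=0$ if $v'$ is smooth, and $k_2=-1$ otherwise. Moreover, one of the following holds.
\begin{enumerate}[label=(\Alph*)]
\item $v'$ is large and $k_1=-\ell$.
\item $\epsilon'=-1$ and $k_1=1-\ell$.
\item $k_1=-\ell$ and $T$ is flat with $v=(m,0,0)$. The vertex $v'$ is smooth, Veronese, or trapezoidal with leg $T$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $p=i$, $q=r+j$, $t=j$. These are facet heights and lattice coordinates. The value of $k_2$ follows from Lemma~\ref{edge}(d) and \eqref{star}, applied to $q+r'$ or $q+y'$. The value of $k_1$ then follows from $\tau=0$.

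Suppose that (A) and (B) fail. Then $\ell_1=0$, so $T$ is thin. If $v'$ is Veronese, the corner of $T$ at $v'$ is not unimodular, so $\ell=1$. The facet height $g=2r'+i+j$ satisfies $t=g+p+2q-2$, and $T$ is flat.

If $v'$ is smooth, put $g=r'$. If $v'$ is trapezoidal, then $r'+i$ is not a facet height, because $q+r'+i=\ell+(1-\ell)i$. So $T$ is a leg at $v'$, and we put $g=r'+j$. In both cases $g$ is a facet height and
\[
t=g+q+\ell p-\ell.
\]
If $\ell=1$, then $T$ is flat.

Let $\ell\ge2$, and let $w$ be the third vertex of $T$. The side of $G_w$ in $T$ has length $\ell$, so $w$ is singular and $T$ is not a leg at $w$. The edge $vw$ has length $1$. It is short at $v$, because $q=t=1$ forces $p\le1$. Apply the arguments above to this edge, with $p$ and $q$ exchanged. They show that $w$ is not trapezoidal and that $y_w=1-p+t$. If $w$ were large, $G_w$ would contain the point $(p,q,t)=(1,2,1)$, where $g=-1$. So $w$ is Veronese, $\ell=2$, and $T$ is flat.
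\end{proof}

\begin{lem}\label{flat}
Let $T$ be flat, and use the coordinates $(h_1,h_2,h_3)$.
\begin{enumerate}[label=(\alph*)]
\item If $m=1$, the cube $[0,1]^3$ has the property required in Lemma~\ref{boxes}.
\item If $m=2$, then $P$ contains a box with center $(1,1,\hf)$. Moreover, if $(2,0,1)\notin P$ then $(0,1,2)\in P$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $v=(m,0,0)$.

(a) The polygon $G_v$ contains $(0,1,0)$, $(1,1,0)$, $(0,0,1)$ and $(1,0,1)$. It is not the unit square, so \eqref{interior} gives $(0,1,1),(1,1,1)\in P$. Only the origin is missing. If a facet height $h$ is negative at the origin, then all its coefficients are positive, because $h\ge0$ on $T$. Its minimum on $P$ is then attained only on $T$, so $h=t$. Finally, $t\ge-1$ on the cube and $t=1/2$ at its center.

(b) The Veronese vertex $w=(0,0,1)$ and \eqref{interior} supply the points
\[
(1,1,0),\ (2,1,0),\ (0,2,0),\ (1,2,0),\ (1,0,1),\ (0,1,1),\ (1,1,1).
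\]
Together with $(2,0,1)$ they form a box with the stated center. Symmetrically, $(0,2,1)\in P$ would also give such a box.

The edge at $w$ along the $h_3$-axis has $r+1=h_3$. By Lemma~\ref{edge}(a), $P$ contains $(1,0,2)$ or $(0,1,2)$. It remains to prove the implications
\[
(1,0,2)\in P\Rightarrow(2,0,1)\in P,\qquad (0,1,2)\in P\Rightarrow(0,2,1)\in P.
\]
If $(2,0,1)\notin P$, then $(1,0,1)$ is a vertex of $G_v$. So $h_1+h_3\le2$ on the facet $\{h_2=0\}$, which gives the first implication.

The edge from $v$ to $u=(0,2,0)$ is short at $v$, because $h_3=t=1$ forces $h_2\le1$. The vertex $u$ is not large, since no point of $P$ has $h_3=2$ and $t=1$. It is not Veronese, since $T$ is unimodular there. By Lemma~\ref{short}, it is smooth or trapezoidal with leg $T$. In the smooth case $(0,3,0)\in P$, and the second implication follows by convexity. In the other case it is proved like the first.
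\end{proof}

We call the box of Lemma~\ref{flat} the \emph{box of $T$}. At its center $h_1,h_2,h_3,t$ are all at most $1$.

\subsection{Smooth vertices}

Let $v$ be smooth. If it lies on no thin facet, then $P$ contains all vertices of $[0,1]^3$ except possibly $(1,1,1)$. We obtain this last vertex as in \cite[Theorem 3.5]{HH}. If, say, $x=(a,b,c)$ with $a\ge b\ge c\ge1$, then
\[
(1,1,1)=\tfrac1a\,x+\tfrac{a-b}a\,(0,1,1)+\tfrac{b-c}a\,(0,0,1)+\tfrac{c-1}a\,(0,0,0).
\]
So the cube serves $i,j,r$. If $v$ lies on a flat facet, the box of that facet serves $i,j,r$. The remaining case is covered by the next lemma.

\begin{lem}\label{smooth}
Let $v$ be smooth and let $T=\{r=0\}$ be thin, but not flat with $m=1$. Then $P$ contains a box whose center is one of
\[
(\hf,\hf,1),\qquad(1,\hf,1),\qquad(\hf,1,1),\qquad(1,1,\tfrac32).
\]
\end{lem}

\begin{proof}
Suppose first that an edge $vu$ of $T$ has $\kappa=0$. By Lemma~\ref{edge}(b), $u$ is singular, and the edge is short at $u$. If $u$ is large, \eqref{center} gives a box as required. If $u$ is trapezoidal, then case (C) of Lemma~\ref{short} applies at $u$. There $k_2=0$, so the leg is the only thin facet along the edge. Thus $T$ is flat with $m=2$, and its box is as required. So we may assume:
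\begin{equation}\label{dagger}
\text{an edge of $T$ at $v$ with $\kappa=0$ ends at a Veronese vertex.}
\end{equation}

Now consider the edge $E$ at $v$ which is not in $T$. We have $\ell_1,\ell_2\ge1$ and $(1,1,1)\in P$. If $\tau\ge2$ and $\ell_1\ge2$, the box at $v$ generated by $(0,0,1)$, $(1,0,1)$, $(0,1,0)$ lies in $P$ and has center $(\hf,\hf,1)$. The case $\tau\ge2$, $\ell_2\ge2$ is symmetric. Assume that neither case occurs.

\emph{Suppose $v'$ is smooth.} If $k_1,k_2\le0$, then \eqref{star} gives $\ell_1\ge\kappa\ge3$, which we have excluded. So, say, $k_1\ge1$. Then $\ell_1\ge2$ and $\tau=k_1+\ell_2+\epsilon'\le1$. This forces $\ell_2=1$ and $\epsilon'=-1$. The facet $H=\{i=0\}$ has $r'=\ell+(1-\ell)j-r$, and meets the two thin facets in edges $E_2\subset T$ and $E_2'$, of lengths $m$ and $m'$.

If $\ell=1$, then $H$ is a trapezoid of height one, and $\kappa(E_2)=m'-m=-\kappa(E_2')$. Both numbers are nonnegative, so $\kappa(E_2)=0$. If $\ell\ge2$, then $\kappa(E_2)=1-m$. So $m=1$ and $\kappa(E_2)=0$, and $H$ is a trapezoid in $0\le j\le1$. In both cases all corners of $H$ are unimodular, contrary to \eqref{dagger}.

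\emph{Suppose $v'$ is singular.} Lemma~\ref{edge}(d) at $v'$ gives $\kappa\ge1$, so $\tau\ge2$. Hence $\ell_1=\ell_2=1$, and therefore $r+r'=1$ and $y'=1-r+i+j$. If $v'$ is large, then $B(v',E)$ has center $(1,1,\frac32)$. Otherwise we show that, after possibly exchanging $i$ and $j$,
\[
(1,2,1),\ (1,2,2)\in P.
\]
The box at $v$ generated by $(0,0,1)$, $(0,1,0)$, $(1,1,1)$ then lies in $P$ and has center $(\hf,1,1)$.

Let $v'$ be Veronese. Choose $j$ so that the edge $E_2$ along the $j$-axis is a longest side of $T$. Both its ends are unimodular corners of $T$, so $\kappa(E_2)\ne0$ by \eqref{dagger}. Since $y'(x)\ge3/2$, we have $r<i+j$ at $x$. Lemma~\ref{second} gives the first point, and \eqref{interior} at $v'$ gives the second.

Let $v'$ be trapezoidal with leg $\{j=0\}$. Then $1-r+j$ is a height, so $r<j$ at $x$, and Lemma~\ref{second} gives the first point. Unless $G_{v'}$ is the unit square, \eqref{interior} gives the second. For the unit square we get both $(1,2,1)$ and $(2,1,1)$. The edge at $v'$ in direction $(1,1,1)$ has third coordinate $r-1$, so Lemma~\ref{edge}(a) gives $(1,2,2)$ or $(2,1,2)$.
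\end{proof}

\subsection{Veronese vertices}

Let $v$ be Veronese. Then $2y=i+j+s$, so $y(x)>2$. If no edge is short at $v$, then by \eqref{interior} each edge gives a box spanned by $[0,1]^2$ at $y=1$ and $[1,2]^2$ at $y=3$. It serves $y,i,j$.

Otherwise let $E$ be short at $v$. We find a single box serving $i,j,s$.

If $v'$ is large, the center of $B(v',E)$ has $i=j=s=1$. If $v'$ were Veronese, the sum of $s$ and $2r'+i+j$ would violate \eqref{star}. If $v'$ is trapezoidal, then $E$ is also short at $v'$. By Lemma~\ref{short}, $v$ is then the Veronese vertex of a flat facet, whose box serves.

Let $v'$ be smooth, so that $\kappa\in\{0,1\}$. The function
\[
s+2r'=2\ell+(2k_1+1)i+(2k_2+1)j
\]
is at least $9/2$ at $x$. If $k_1,k_2\le-1$, it would be at most $2\kappa+2\le4$. So we may assume $k_2=0$ and $k_1=\kappa-\ell$. Since $r'\ge0$ at $(2,0,-1)\in G_v$, we have $\ell\le2\kappa+1$. There are three cases.

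\begin{enumerate}
\item $\kappa=0$, $\ell=1$. The facet $\{j=0\}$ is thin and is not a unit triangle, and $s=2-i-2r'+j$. Apply Lemma~\ref{smooth} at $v'$, in the coordinates $(i,r',j)$. Each of the four possible centers has $i,j,s\le3/2$.

\item $\kappa=1$, $\ell=1$. The facet $\{r'=0\}$ is thin. It is not flat with $m=1$, since otherwise $1+r'-i-j=2-y$ would be a height. We have $s=2-2r'+i+j$, and again each center in Lemma~\ref{smooth} has $i,j,s\le3/2$.

\item $\kappa=1$, $\ell\in\{2,3\}$. The facet $\{r'=0\}$ is thin. Consider $H=\{j=0\}$ in the coordinates $(i,r')$. It satisfies $(2\ell-3)i+2r'\le2\ell$ and contains $(2,3-\ell)$. If $\ell=3$, the edge $H\cap\{r'=0\}$ has $\kappa=-1$, contrary to Lemma~\ref{edge}(b). So $\ell=2$.

If $(2,0)\notin H$, then $(2,1)$ is a vertex of $H$ with primitive edge vectors $(-2,1)$ and $(-1,-1)$. No integral functional is $1$ on both, so this vertex of $P$ would not be ordinary. Thus $(2,0)\in H$. In the coordinates $(i,j,r)$, it follows that $P$ contains the box at $(1,0,0)$ generated by $(0,0,1)$, $(1,0,-1)$, $(-1,1,0)$. Its center has $(i,j,s)=(1,\hf,\frac32)$.
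\end{enumerate}

\subsection{Trapezoidal vertices}

Let $v$ be trapezoidal. Write $t,t^*$ for the heights of the legs and $p,q$ for those of the other two facets. Then
\[
y=p+q,\qquad t+t^*=n_1q+n_2p,
\]
where $n_1,n_2\ge1$ are the lengths of the parallel sides. The normal cone is covered by the cones spanned by $p,q,t$ and by $p,q,t^*$. For the edge $E=\{p=t=0\}$ we have $i=p$, $j=t$ and $r=q-t$.

\emph{A leg with an edge short at $v$.} By symmetry we may assume that this edge is $E$. We find a box serving $p,q,t$, following the cases of Lemma~\ref{short}.

In case (A), the center of $B(v',E)$ has $(p,q,t)=(1,\hf,1)$. In case (C), take the box of the flat leg. In case (B) with $\ell=1$, take the box at $v'$ given by Lemma~\ref{smooth} or Lemma~\ref{flat}(a). Its center has $i,j\le1$ and $r=1-r'\le\hf$. In case (B) with $\ell\ge2$, we have $\ell_1=1$ and $\ell_2=\ell$. So $P$ contains the box at $(0,0,1)$ generated by $(0,0,1)$, $(1,0,-1)$, $(0,1,-1)$, whose center has $i=j=r=\hf$.

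If $G_v$ is the unit square, case (C) does not occur, and these boxes also serve $t^*=r+i$.

\emph{A leg with no edge short at $v$.} Say this is $\{t^*=0\}$. By the last remark, we may assume that no edge is short at $v$ if $G_v$ is the unit square. Consider the lattice lines $(p,q)=(1,2)$ and $(p,q)=(2,1)$. On them $t+t^*$ equals $N_1=2n_1+n_2$ and $N_2=n_1+2n_2$ respectively. By Lemma~\ref{edge}(c), the points of these lines with $t^*=1$ lie in $P$.

It suffices to find on each line a point of $P$ with $t^*\ge2$. For then $P$ contains the box spanned by the square $G_v\cap\{t^*\le1\}$ and its translate by $(p,q,t^*)=(1,1,1)$. This box has $p=q=t^*=1$ at its center.

Consider the first line; the second is symmetric. If $E$ is not short, the point with $t=1$ lies in $P$, and $N_1\ge3$. If $E$ is short, then $N_1\ge4$. In case (A), the point with $t=2$ lies in $G_{v'}$ by Section~\ref{large}. In case (B), the height $q=\ell+(1-\ell)i+j-r'$ shows that $r'<j$ at $x$. So the point with $t=2$, which has $(i,j,r')=(1,2,1)$, lies in $P$ by Lemma~\ref{second}.

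In case (C), we claim that the line has a point of $P$ with $t\le4$. Let $F=\{p=0\}$, and let $F'$ be the polygon of Section~\ref{sec:layer}. Its normal fan coarsens the unimodular fan whose rays are the $h_H$ and the $y_u$, for $u$ a singular vertex of $F$. Each such $y_u$ defines an edge of $F'$. At a smooth vertex of $F$, so does at least one of the two $h_H$, by Lemma~\ref{edge}(a). Thus each normal cone of $F'$ is a union of at most two unimodular cones. Hence at each vertex of $F'$ some integral functional is $1$ on both primitive edge vectors.

In the coordinates $(q,t)$, the polygon $F'$ contains $(0,0)$, $(1,1)$, $(1,2)$ and $(2,N_1-1)$. It lies in $\{t\ge q\}$: this is the inequality $r'\ge0$ if $v'$ is smooth, and $y'\ge1$ otherwise. If $(2,2)\notin F'$, then $(1,1)$ is a vertex. The segment joining its primitive edge vectors then starts with the lattice points $(-1,-1)$ and $(\alpha,\alpha+1)$, for some $\alpha\ge0$. If $\alpha\ge1$, then $(2,3)\in F'$ by convexity. If $\alpha=0$, the segment continues to $(1,3)$, because $F'$ reaches $q=2$, and so $(2,4)\in F'$. This proves the claim.

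We are left with the case where $T=\{t=0\}$ is flat and $\min(N_1,N_2)\le5$. Then $\{n_1,n_2\}$ is $\{1,2\}$ or $\{1,3\}$. Write $t+t^*=nh_2+n'h_3$. At the center of the box of $T$, the value of $t^*$ is $(n+n'-1)/2$ if $m=1$, and $n+n'/2-1$ if $m=2$. So this box serves $p,q,t^*$, unless $m=2$ and $(n,n')=(3,1)$.

In that last case $t^*=-1$ at $(h_1,h_2,h_3)=(2,0,1)$. So $(0,1,2)\in P$ by Lemma~\ref{flat}(b). This point lies on one of our two lines and has $t^*=2$. On the other line $t+t^*=7$, so a point with $t\le4$ suffices. This completes the proof of Lemma~\ref{boxes}. \qed

\section{Proof of Lemma~\ref{cover}}\label{sec:cover}

We use three facts about multiplier ideals of effective $\mathbb Q$-divisors $D$ on a smooth complex threefold $X$.
\begin{enumerate}
\item If $D$ has multiplicity at least $3$ at a point, then $\mathcal J(D)$ vanishes there \cite[9.3.2]{Laz}.
\item If $A$ is a general member of a base point free linear system and $0<\gamma<1$, then $\mathcal J(D+\gamma A)=\mathcal J(D)$ \cite[9.2.29]{Laz}.
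\item If $X$ is projective, $L$ is an integral divisor and $L-D$ is ample, then $H^1(X,\mathcal O(K_X+L)\otimes\mathcal J(D))=0$ \cite[9.4.8]{Laz}.
\end{enumerate}

Write $B_a=b_a+[0,e_{a1}]+[0,e_{a2}]+[0,e_{a3}]$. This is the Newton polytope of
\[
f_a=\chi^{b_a}(\chi^{e_{a1}}-1)(\chi^{e_{a2}}-1)(\chi^{e_{a3}}-1).
\]
On $\mathbb T=(\mathbb C^*)^3$, the divisor of $f_a$ is the pullback of $\{(z_1-1)(z_2-1)(z_3-1)=0\}$ under an isogeny. So it is reduced with normal crossings, and has multiplicity $3$ at the identity $\mathbf 1$. Convex combinations of log canonical divisors are log canonical. Hence $D_0=\sum\lambda_a\operatorname{div}(f_a)$ is log canonical, with multiplicity $3$ at $\mathbf 1$.

Fix a rational $\delta\in(0,\frac13)$. Let $A$ be the divisor of a general linear combination of $z_1-1$, $z_2-1$, $z_3-1$, and put
\[
D=(1-\delta)D_0+3\delta A.
\]
The multiplier ideal of $(1-\delta)D_0$ is trivial. By (1) and (2), the zero locus of $\mathcal J(D)$ in $\mathbb T$ is exactly $\{\mathbf 1\}$.

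Put $Z=\sum\lambda_aB_a$ and $Z_\delta=(1-\delta)Z+3\delta\conv(0,e_1,e_2,e_3)$. Let $X$ be a smooth projective toric variety whose fan refines the normal fan of $Z_\delta$. Write $\rho$ for its primitive ray generators and $D_\rho$ for the boundary divisors. The closure of $D$ satisfies
\[
\overline D\sim_{\mathbb Q}\sum_\rho a_\rho D_\rho,\qquad a_\rho=-\min_{Z_\delta}\langle\,\cdot\,,\rho\rangle.
\]
Choose an ample $\mathbb Q$-divisor $\sum\eta_\rho D_\rho$, and set
\[
L=\sum_\rho\lceil a_\rho+\eta_\rho\rceil D_\rho,\qquad
D'=\overline D+\sum_\rho\bigl(\lceil a_\rho+\eta_\rho\rceil-a_\rho-\eta_\rho\bigr)D_\rho.
\]
Then $D'$ is effective, $L-D'$ is ample, and $\mathbf 1$ is an isolated zero of $\mathcal J(D')$. By (3), $K_X+L$ has a section which does not vanish at $\mathbf 1$. Since $K_X=-\sum D_\rho$, there is therefore a point $w\in\Z^3$ with
\[
\langle w,\rho\rangle\ge1-\lceil a_\rho+\eta_\rho\rceil>-a_\rho-\eta_\rho\qquad\text{for all $\rho$.}
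\]
Scaling the ample divisor to zero, and using that $\Z^3$ is discrete, we find a lattice point in $Z_\delta$. Letting $\delta\to0$, we find one in $Z$. \qed

\begin{thebibliography}{99}

\bibitem{Beck} M.~Beck, C.~Haase, A.~Higashitani, J.~Hofscheier, K.~Jochemko, L.~Katth\"an and M.~Micha{\l}ek, \emph{Smooth centrally symmetric polytopes in dimension 3 are IDP}, Ann. Comb. 23 (2019).

\bibitem{CLS} D.~Cox, J.~Little and H.~Schenck, \emph{Toric varieties}, Amer. Math. Soc., 2011.

\bibitem{CL} J.~Curtis and G.~Liu, \emph{Integer decomposition property of three-dimensional smooth polytopes: a shorter proof}, arXiv:2610.17270.

\bibitem{EW} G.~Ewald and U.~Wessels, \emph{On the ampleness of invertible sheaves in complete projective toric varieties}, Results Math. 19 (1991).

\bibitem{HH} C.~Haase and K.~Huang, \emph{Smooth 3-polytopes}, arXiv:2612.37894.

\bibitem{HNPS} C.~Haase, B.~Nill, A.~Paffenholz and F.~Santos, \emph{Lattice points in Minkowski sums}, Electron. J. Combin. 15 (2008).

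\bibitem{IP} \emph{Integer programming in deterministic singly exponential time}, arXiv:2612.22721.

\bibitem{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem{Mic} M.~Micha{\l}ek, AI-written proof of Oda's conjecture in dimension three, 2026, as cited in \cite{CL,HH}.

\bibitem{Oda} T.~Oda, \emph{Problems on Minkowski sums of convex lattice polytopes}, arXiv:0812.1418.

\bibitem{Rab} S.~Rabinowitz, \emph{A census of convex lattice polygons with at most one interior lattice point}, Ars Combin. 28 (1989).

\end{thebibliography}

\end{document}
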